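\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Universal bounds for abstract Schr\"odinger operators\\
by continuation of the test function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the trace inequality of Harrell and Stubbe
for the lowest eigenvalues of a self-adjoint operator. Their
hypotheses say that the derivative of the test function stays concave
when it is continued linearly to zero across the spectral gap. After
this continuation every term in the trace is controlled by the same
fact, that a concave function lies above its chords. The proof allows
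continuous spectrum and gives the remainder exactly. Their bounds on
moments and geometric means of eigenvalues, including the refinement
by the gap, then follow from a single test function.
\end{abstract}

\section{Introduction}

The eigenvalues of Laplace and Schr\"odinger operators obey
inequalities in which neither the domain nor the potential appears
(see \cite{As}). Harrell and Stubbe \cite{HS97} traced many of these
to sum rules for the commutators of the operator $H$ with an auxiliary
operator $G$, and abstract versions were developed in \cite{LP,AH}.
The main theorem of \cite{HS}, Theorem~2.5 there, is an inequality of
this kind for the first $n$ eigenvalues and a general test function
$f$. The rest of the spectrum enters it only through $\lambda_{n+1}$,
and it leads to bounds on moments that are sharp in the Weyl limit.
(Statement numbers and comparisons refer to the arXiv versions.)

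The proof in \cite{HS} has two stages. The first, Theorem~2.1 there,
handles pairs of low eigenvalues by symmetrization and the
Hermite--Hadamard (trapezoid) inequality, a method that goes back to
\cite{HS97}; see also \cite{AH}. The second handles the coupling to
the rest of the spectrum by a different argument. The auxiliary
function $2f(\lambda)+f'(\lambda)(\lambda_{n+1}-\lambda)$ is shown to
be concave, and hence monotone, by an analysis of one-sided
derivatives \cite[Proposition~1.2, Corollary~1.3]{HS}. It is replaced
by its maximum, and the sum that remains has to be evaluated by
another use of the sum rule.

Later work treats functions that vanish on the upper spectrum more
directly. The closest to ours is that of Stubbe
\cite[Corollary~3.1]{St10}, who applies the trapezoid inequality over
the whole spectrum of a Schr\"odinger operator when $f$ is supported
on the negative half-axis. In \cite[Section~2]{HS11} the quadratic
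case is proved with its gap term, and $C^3$ functions vanishing to
second order at a point are reached by superposition, as Riesz means
were in \cite{HH}. More recently the underlying sum rules have been
derived from a second-order Feynman--Hellmann formula \cite{St26}.

Our observation is that, once a constant is subtracted, \emph{every}
function allowed in the main theorem is the restriction of one that
vanishes on the upper spectrum and has a concave derivative. This
removes the second stage: there is no auxiliary function to study and
no remaining sum to evaluate. To our knowledge this reduction is new.
The first stage is also shortened, by treating the two sum rules as
one, but its mechanism is that of \cite{HS97,HS}. No result of these
papers is assumed below.

Let $\lambda_1\le\dots\le\lambda_n\le a$ be real numbers and
$\hat J=[\lambda_1,\lambda_n]$.

\begin{definition}\label{adm}
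A real function $f\in C^1(\hat J)$ is \emph{admissible} if
\begin{description}
\item[A1.] $f'\le0$;
\item[A2.] $f'$ is concave;
\item[A3.] $f'(\lambda_n)+f''(\lambda_n)(a-\lambda_n)\ge0$.
\end{description}
Here $f''(\lambda_n)$ is the left derivative of the concave function
$f'$. If $\hat J$ is a single point, the values of $f,f',f''$ there
are just three numbers.
\end{definition}

For $a=\lambda_{n+1}$ all three conditions are among the hypotheses of
\cite[Theorem~2.5]{HS}. The further conditions called H1, H4 and H5
there will not be needed. We write
\begin{equation}\label{c}
c:=f(\lambda_n)+\tfrac12f'(\lambda_n)(a-\lambda_n).
\end{equation}

\begin{proposition}\label{ext}
If $f$ is admissible, then $f-c$ extends to a $C^1$ function $F$ on
$[\lambda_1,\infty)$ such that $F'$ is concave and $F=0$ on
$[a,\infty)$.
\end{proposition}

\begin{proof}
Continue the graph of $f'$ by the segment from
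$(\lambda_n,f'(\lambda_n))$ to $(a,0)$ and then along the horizontal
axis. Call the resulting function $h$. If $a>\lambda_n$, then A3 and
A1 give
\[
f''(\lambda_n)\ \ge\ \frac{-f'(\lambda_n)}{a-\lambda_n}\ \ge\ 0 .
\]
These are the slopes of $h$ just before, on, and after the segment, so
$h$ is concave. If $a=\lambda_n$, then A3 and A1 give
$f'\le0=f'(\lambda_n)$. The segment is then a point at which $h$
arrives with nonnegative slope, and $h$ is again concave.

Put $F(x)=-\int_x^\infty h$. Then $F'=f'$ on $\hat J$, and
$F(\lambda_n)$ is the area of a triangle,
$-\frac12f'(\lambda_n)(a-\lambda_n)=f(\lambda_n)-c$.
\end{proof}

\section{Trace inequalities for abstract operators}

Let $H$ be self-adjoint, and let $\phi_1,\dots,\phi_n$ be orthonormal
eigenvectors with eigenvalues $\lambda_1\le\dots\le\lambda_n$ and span
$\mathcal J$. For now they may lie anywhere in the spectrum. Let $G$
be a symmetric operator with $\mathcal J\subseteq\mathcal D_G$ and
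$G(\mathcal J)\subseteq\mathcal D_H$, so that
$[H,G]\phi_j=(H-\lambda_j)G\phi_j$. In the notation of \cite{AH}, set
\begin{equation}\label{rho}
\begin{split}
\rho_j&:=\tfrac12\langle[G,[H,G]]\phi_j,\phi_j\rangle
        =\langle(H-\lambda_j)G\phi_j,G\phi_j\rangle,\\
\Lambda_j&:=\|[H,G]\phi_j\|^2=\|(H-\lambda_j)G\phi_j\|^2 .
\end{split}
\end{equation}
The first line is the Thomas--Reiche--Kuhn rule. It follows by
expanding $[G,[H,G]]=2GHG-G^2H-HG^2$, and it defines the double
commutator as a quadratic form when these products are not defined on
$\phi_j$.

Write $G\phi_j=\sum_{k=1}^nG_{jk}\phi_k+\psi_j$ with
$\psi_j\perp\mathcal J$, and let $\nu_j$ be the spectral measure of
$H$ for the vector $\psi_j$. Since $G$ is symmetric,
$|G_{jk}|=|G_{kj}|$. For a $C^1$ function $f$ put
\[
K_f(x,y):=f(x)(y-x)+\tfrac12f'(x)(y-x)^2 .
\]

\begin{theorem}[{\cite[Theorem~2.1]{HS}}]\label{general}
If $f\in C^1(\hat J)$ is real and $f'$ is concave, then
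\begin{equation}\label{T1}
\sum_{j=1}^n\Big(f(\lambda_j)\rho_j+\tfrac12f'(\lambda_j)\Lambda_j\Big)
\le\sum_{j=1}^n\int K_f(\lambda_j,\kappa)\,d\nu_j(\kappa).
\end{equation}
\end{theorem}

For purely discrete spectrum the integral is the sum of
$K_f(\lambda_j,\lambda_k)|\langle G\phi_j,\phi_k\rangle|^2$ over the
remaining vectors $\phi_k$ of an eigenbasis.

\begin{proof}
On any interval where $f'$ is concave its graph lies above its chords,
so for $x,y$ in that interval
\begin{equation}\label{trap}
K_f(x,y)+K_f(y,x)
=(y-x)\left(\frac{f'(x)+f'(y)}2\,(y-x)-\int_x^yf'\right)\le0 .
\end{equation}
By \eqref{rho}, $\rho_j$ and $\Lambda_j$ are the first and second
moments about $\lambda_j$ of the spectral measure of $G\phi_j$. As
$\mathcal J$ reduces $H$, this measure is
$\sum_k|G_{jk}|^2\delta_{\lambda_k}+\nu_j$. Hence
\begin{equation}\label{id}
f(\lambda_j)\rho_j+\tfrac12f'(\lambda_j)\Lambda_j
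=\sum_{k=1}^n|G_{jk}|^2K_f(\lambda_j,\lambda_k)
+\int K_f(\lambda_j,\kappa)\,d\nu_j(\kappa).
\end{equation}
Sum over $j$. The double sum has symmetric weights, so it is
nonpositive by \eqref{trap}.
\end{proof}

From now on the $\lambda_j$ lie at the bottom of the spectrum:
\[
\lambda_{n+1}:=\inf\sigma(H|_{\mathcal J^\perp})\ge\lambda_n .
\]
The number $\lambda_{n+1}$ need not be an eigenvalue, and it may equal
$\lambda_n$. The main theorem of \cite{HS} is the case
$a=\lambda_{n+1}$ of the following.

\begin{theorem}[{\cite[Theorem~2.5]{HS}}]\label{main}
Let $\lambda_n\le a\le\lambda_{n+1}$ and let $f$ be admissible. Then
\begin{equation}\label{T2}
\sum_{j=1}^n\Big(f(\lambda_j)\rho_j+\tfrac12f'(\lambda_j)\Lambda_j\Big)
\le\Big(f(\lambda_n)+\tfrac12f'(\lambda_n)(a-\lambda_n)\Big)
\sum_{j=1}^n\rho_j .
\end{equation}
\end{theorem}

\begin{proof}
Apply \eqref{T1} to the function $F$ of Proposition~\ref{ext}. On the
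support of $\nu_j$ we have $\kappa\ge a$, so
$K_F(\kappa,\lambda_j)=0$, and \eqref{trap} reads
$K_F(\lambda_j,\kappa)\le0$. Thus
$\sum_j\big(F(\lambda_j)\rho_j+\frac12F'(\lambda_j)\Lambda_j\big)\le0$.
Since $F=f-c$ on $\hat J$, this is \eqref{T2}.
\end{proof}

The proof of the main theorem is now complete. The rest of the paper
concerns its sharpness and its consequences.

\begin{remark}
Let $E(x,y):=-K_F(x,y)-K_F(y,x)$. This is $|y-x|$ times the signed
area between the graph of $F'$ and its chord from $x$ to $y$. By
\eqref{id}, the right side of \eqref{T2} minus the left side is
exactly
\begin{equation}\label{rem}
\sum_{j<k\le n}|G_{jk}|^2E(\lambda_j,\lambda_k)
+\sum_{j=1}^n\int E(\lambda_j,\kappa)\,d\nu_j(\kappa).
\end{equation}
\end{remark}

\begin{remark}
Conditions A1--A3 are also necessary. Fix $l<b<a$ and a real
$f\in C^1[l,b]$, and suppose that \eqref{T2} holds for all $n$ and all
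Hermitian matrices $H,G$ with $\lambda_1=l$, $\lambda_n=b$,
$\lambda_{n+1}=a$. The construction of $F$ and formula \eqref{rem} do
not use concavity. Letting $G$ couple only two eigenvectors, we find
$E(x,y)\ge0$ for $x\in[l,b]$ and $y\in[l,b]\cup[a,\infty)$. The limit
$y\to\infty$ gives A1. A continuous function that is not concave lies
strictly below one of its chords between the endpoints, so A2 holds.
Finally, $y=a$ gives $F(x)+\frac12f'(x)(a-x)\le0$, with equality at
$x=b$. The left derivative at $b$ is therefore nonnegative, which is
A3.
\end{remark}

Inequality \eqref{T2} is linear in $(\rho_j,\Lambda_j)$, so it remains
true when these denote sums over finitely many operators $G$. In the
usual applications there are constants $\beta,\gamma>0$ and
$\alpha\in\mathbb R$ with
\begin{equation}\label{comm}
\rho_j=\gamma,\qquad\Lambda_j\le\beta\lambda_j+\alpha
\qquad(1\le j\le n).
\end{equation}
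This holds in particular under the assumptions
$\frac12[G,[H,G]]=\gamma$ and $-[H,G]^2\le\beta H+\alpha$ of
\cite{HS}. Inserting \eqref{comm} into \eqref{T2} and using $f'\le0$
gives the next statement.

\begin{corollary}\label{cor}
Under \eqref{comm} and the hypotheses of Theorem~\ref{main},
\begin{equation}\label{C}
\frac1n\sum_{j=1}^n\Big(f(\lambda_j)
+\frac{\beta\lambda_j+\alpha}{2\gamma}f'(\lambda_j)\Big)
\le f(\lambda_n)+\tfrac12f'(\lambda_n)(a-\lambda_n).
\end{equation}
\end{corollary}

\section{Inequalities for moments and geometric means}

Assume \eqref{comm} and $\lambda_1>0$. For $r>0$ let
\[
S_n(r):=\frac1n\sum_{j=1}^n\Big(\lambda_j^r
+r\,\frac{\beta\lambda_j+\alpha}{2\gamma}\,\lambda_j^{r-1}\Big),
\]
which is positive because $\beta\lambda_j+\alpha\ge\Lambda_j\ge0$.
Harrell and Stubbe compare these moments by testing with a combination
of two powers and optimizing over a parameter. We use the same two
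powers, but with fixed coefficients that take the gap into account.

\begin{theorem}\label{mom}
Let $\lambda_n\le a\le\lambda_{n+1}$ and
$\delta=(a-\lambda_n)/\lambda_n$. If $0<q<p$, $q\le1$ and $p+q\le3$,
then
\begin{equation}\label{M}
\left(\frac{S_n(p)}{1+p\delta/2}\right)^{1/p}
\le\left(\frac{S_n(q)}{1+q\delta/2}\right)^{1/q}.
\end{equation}
For $0<p\le3$,
\begin{equation}\label{GM}
\left(\frac{S_n(p)}{1+p\delta/2}\right)^{1/p}
\le\Big(\prod_{j=1}^n\lambda_j\Big)^{1/n}
\exp\Big(\frac\beta{2\gamma}
+\frac\alpha{2\gamma n}\sum_{j=1}^n\frac1{\lambda_j}-\frac\delta2\Big).
\end{equation}
\end{theorem}

The choice $a=\lambda_n$, that is $\delta=0$, gives
\cite[Theorem~3.4]{HS}.

\begin{proof}
Put $w_r=(1+r\delta/2)^{-1}$ and $f(\lambda)=u(\lambda/\lambda_n)$,
where
\[
u(t)=\frac{w_pt^p}p-\frac{w_qt^q}q .
\]
For $0<t\le1$ we have $w_pt^p\le w_qt^q$. Also $(q-1)(q-2)$ is
nonnegative and exceeds $(p-1)(p-2)$ by $(p-q)(3-p-q)\ge0$. Therefore
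\begin{align*}
t\,u'(t)&=w_pt^p-w_qt^q\le0,\\
t^3u'''(t)&=(p-1)(p-2)w_pt^p-(q-1)(q-2)w_qt^q\le0,\\
u'(1)+\delta u''(1)&=(1+\delta)(w_q-w_p)\ge0,
\end{align*}
where the last line uses $w_r(1+(r-1)\delta)=2-(1+\delta)w_r$. So $f$
is admissible. With $s_r=w_rS_n(r)/\lambda_n^r$, inequality \eqref{C}
becomes $s_p/p-s_q/q\le1/p-1/q$. Together with Bernoulli's inequality
this yields
\[
s_p^{q/p}\le1+\frac qp\,(s_p-1)\le s_q,
\]
which is \eqref{M}. As $q\to0$,
\[
S_n(q)=1+\frac qn\sum_{j=1}^n\Big(\ln\lambda_j
+\frac{\beta\lambda_j+\alpha}{2\gamma\lambda_j}\Big)+O(q^2).
\]
This gives \eqref{GM} for $p<3$, and the case $p=3$ follows by
continuity.
\end{proof}

\section{Application to Dirichlet eigenvalues}

Let $H$ be the Dirichlet Laplacian on an open set
$\Omega\subset\mathbb R^d$, and assume that its spectrum is discrete,
so that $\lambda_1>0$. Let $G$ be multiplication by a smooth real
function $g$ that is bounded together with its first and second
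derivatives. Then $G$ preserves $\mathcal D_H$, and
\[
[H,G]\phi_j=-(\Delta g)\phi_j-2\nabla g\cdot\nabla\phi_j,\qquad
\rho_j=\int_\Omega|\nabla g|^2|\phi_j|^2,
\]
the latter by an integration by parts. To allow unbounded $\Omega$ we
use plane waves, as in \cite{HS11}. Summing over the $2d$ functions
$\varepsilon^{-1}\cos(\varepsilon x_\ell)$ and
$\varepsilon^{-1}\sin(\varepsilon x_\ell)$, $1\le\ell\le d$, gives
\[
\rho_j=d,\qquad\Lambda_j=4\lambda_j+d\varepsilon^2 .
\]
Thus \eqref{comm} holds with $\gamma=d$, $\beta=4$ and
$\alpha=d\varepsilon^2$. Taking $a=\lambda_{n+1}$ in
Theorem~\ref{mom} and letting $\varepsilon\to0$, we obtain the last
theorem of \cite{HS}.

\begin{corollary}[{\cite[Theorem~5.1]{HS}}]
The Dirichlet eigenvalues satisfy \eqref{M} and \eqref{GM} with
$\alpha=0$, $\beta/(2\gamma)=2/d$,
\[
S_n(r)=\Big(1+\frac{2r}d\Big)\frac1n\sum_{j=1}^n\lambda_j^r
\qquad\text{and}\qquad
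\delta=\frac{\lambda_{n+1}-\lambda_n}{\lambda_n}.
\]
\end{corollary}

\end{document}
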